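\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A short proof of the generalized Clausen identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\pars}[3]{\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\right|#3\right)}
\newcommand{\hpg}[5]{{}_{#1}\mathrm{F}_{\!#2}\pars{#3}{#4}{#5}}
\newcommand{\FA}{F^{2:1;1}_{1:1;1}}
\newcommand{\FB}{F^{1:2;2}_{2:0;0}}
\newcommand{\half}{\tfrac12}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\maketitle

\begin{abstract}
Vid\=unas extended the product formulas of Clausen and Chaundy by showing that four
specialized double hypergeometric series solve the symmetric square of Euler's
hypergeometric equation. This note gives a short proof for all four series at once.
In homogeneous coordinates the symmetric square operator is a $3\times3$ determinant,
and the theorem comes down to the equality of two of its rows. The constants in the
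resulting identities are found without summation theorems.
\end{abstract}

\section{Introduction}

In 1828 Clausen \cite{clausen} found that
\begin{equation} \label{eq:clausen}
\hpg21{a,\;b}{a+b+\half}{z}^2=\hpg32{2a,\,2b,\,a+b}{2a+2b,\,a+b+\half}{z}.
\end{equation}
For any $a,b,c$, the products of two solutions of Euler's equation
\begin{equation} \label{eq:euler}
z(1-z)\,y''+\big(c-(a+b+1)z\big)\,y'-ab\,y=0
\end{equation}
span the solution space of a third order equation, the {\em symmetric square} of
(\ref{eq:euler}). When $c=a+b+\half$ this is the equation of a ${}_3\mathrm F_{\!2}$
series, which accounts for (\ref{eq:clausen}) and for a companion formula of
Chaundy \cite{chaundy}. Vid\=unas \cite{vid} solved the symmetric square equation with
unrestricted parameters, by means of the series
\begin{align*}
\FA\pars{a;\,b;\,d_1,d_2}{c;\,e_1,e_2}{x,y}
&=\sum_{i,j\ge0}\frac{(a)_{i+j}(b)_{i+j}(d_1)_i(d_2)_j}{(c)_{i+j}(e_1)_i(e_2)_j\,i!\,j!}\,x^iy^j,\\
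\FB\pars{a;\,d_1,d_2;\,e_1,e_2}{b;\;c}{x,y}
&=\sum_{i,j\ge0}\frac{(a)_{i+j}(d_1)_i(d_2)_j(e_1)_i(e_2)_j}{(b)_{i+j}(c)_{i+j}\,i!\,j!}\,x^iy^j.
\end{align*}

Our purpose is to give a simpler proof of his two theorems. In the first one, a double
series stands for an arbitrary branch of its analytic continuation, restricted to the
indicated curve. If the branch is singular along the curve, its restriction is its
continuous boundary value; see Section \ref{sec:proof1}. In the second theorem the
series themselves are meant.

\begin{theorem}[Vid\=unas] \label{th:ode}
Each of the following functions solves the symmetric square of $(\ref{eq:euler})$,
for all complex $a,b,c$ for which its double series is defined:
{\small
\begin{gather}
\FA\pars{2a;\,2b;\;c-\half,\,a+b-c+\half}{a+b+\half;\,2c-1,\,2a+2b-2c+1}{z,1-z}, \label{eq:s0}\\
z^{1-c}(1\!-\!z)^{c-a-b-\frac12}
\FB\pars{\half;a\!-\!b\!+\!\half,a\!+\!b\!-\!c\!+\!\half;b\!-\!a\!+\!\half,c\!-\!a\!-\!b\!+\!\half}
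{c;\;2-c}{z,\frac{z}{z\!-\!1}}, \label{eq:s1}\\
z^{\frac12-c}(1\!-\!z)^{c-a-b}
\FB\pars{\half;\,a-b+\half,c-\half;\,b-a+\half,\frac32-c}
{a+b-c+1;\;c-a-b+1}{1-z,1-\frac1z}, \label{eq:s2}\\
z^{\frac12-c}(1\!-\!z)^{c-a-b-\frac12}
\FB\pars{\half;c\!-\!\half,a\!+\!b\!-\!c\!+\!\half;\frac32\!-\!c,c\!-\!a\!-\!b\!+\!\half}
{a-b+1;\;b-a+1}{\frac1z,\frac1{1\!-\!z}}. \label{eq:s3}
\end{gather}}
\end{theorem}

\begin{theorem}[Vid\=unas] \label{th:ids}
Let $m,n\ge0$ be integers. Near $z=0$ we have
\begin{multline} \label{eq:i1}
\hpg21{a,\,b}{c}{z}\hpg21{1+a-c,\,1+b-c}{2-c}{z}=(1-z)^{c-a-b-\frac12}\\
\times\FB\pars{\half;a-b+\half,a+b-c+\half;b-a+\half,c-a-b+\half}{c;\;2-c}{z,\frac z{z-1}},
\end{multline}
\begin{multline} \label{eq:i2}
\frac{(a+\half)_n(b+\half)_n}{(\half)_n(a+b+\half)_n}\,\hpg21{a,\;b}{a+b+n+\half}{z}^2\\
=\FA\pars{2a;\,2b;\;a+b+n,\,-n}{a+b+\half;\,2a+2b+2n,\,-2n}{z,1-z},
\end{multline}
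\begin{multline} \label{eq:i3}
\frac{(a+\half)_n(a+m+\half)_n}{(\half)_n(m+\half)_n}\,\hpg21{a,\;-a-m-n}{\half-m}{z}^2\\
+\frac{(a+\half)_m(a+n+\half)_m(a)_{m+n+1}^2}{(\half)_m(\half)_{m+1}^2(\half)_n(\half)_{m+n}}\,
z^{2m+1}\,\hpg21{a+m+\half,\,\half-a-n}{m+\frac32}{z}^2\\
=\FA\pars{2a;\,-2a-2m-2n;\;-m,\,-n}{\half-m-n;\,-2m,\,-2n}{z,1-z}.
\end{multline}
The only conditions on the complex numbers $a,b,c$ are that $c$ and $2-c$ in $(\ref{eq:i1})$,
and $a+b+\half$ in $(\ref{eq:i2})$, avoid $0,-1,-2,\ldots$.
\end{theorem}

The sum in (\ref{eq:i2}) runs over $i\ge0$, $0\le j\le n$, with the removable singularities
of $(a+b+n)_i/(2a+2b+2n)_i$ filled in. We have put its constant on the left, where it
is allowed to vanish. The sum in (\ref{eq:i3}) runs over $0\le i\le m$, $0\le j\le n$.

The proof in \cite{vid} starts from three partial differential equations of order~3 for
the series in (\ref{eq:s0}). It rewrites the symmetric square equation in partial derivatives,
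using rules for reordering non-commuting factors, and leaves to a computation the check
that the result is a combination of the three equations. The other three functions are
reached by transformations. The constants in Theorem \ref{th:ids} come from the sums of Gauss
and Watson and from a limit. A second derivation of (\ref{eq:i2}) in \cite{vidsing}
again relies on Theorem \ref{th:ode} and Watson's sum. We know of no other proof of
Theorem~\ref{th:ode}. When $a$ is a negative integer, the statement about (\ref{eq:s0})
can be read off from the diagonal case of the Dijksma--Koornwinder product formula
for Jacobi polynomials \cite{dk}. Karp and Shukla \cite{ks} recently obtained a
different, single series for the square in (\ref{eq:i2}).

We give each of the singular points $0,1,\infty$ its own variable. All four series then become
homogeneous parts of a product $f_1(u_1)f_2(u_2)f_3(u_3)$, where each factor satisfies
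a second order equation $H_kf_k=f_k'$. The symmetric square operator becomes the determinant
with rows $(H_k)$, $(\partial/\partial u_k)$, $(1)$. On such a product its first two rows agree,
and Theorem \ref{th:ode} follows. We deduce Theorem \ref{th:ids} by comparing local
solutions at $z=0$, as in \cite{vid}, but the constants now come from a parity argument
and a Wronskian.

\section{Homogenization of formulas}
\label{sec:hom}

A formal series $f=\sum_s h(s)\,u^s$, with $s$ running over a coset of $\mathbb Z$ in $\mathbb C$,
satisfies
\begin{equation} \label{eq:conf}
f''+\frac{p(1-p)}{u^2}\,f=f'
\end{equation}
exactly when
\begin{equation} \label{eq:rec}
(s+p)(s+1-p)\,h(s+1)=s\,h(s)\qquad\mbox{for all }s.
\end{equation}
Running this recurrence in both directions from $h(r)=1$ gives the solution
\[
f_{p,r}(u)=\sum_{i\ge0}\frac{(r)_i}{(r+p)_i\,(r+1-p)_i}\,u^{r+i}
+\sum_{i\ge1}(-1)^i\,\frac{(p-r)_i\,(1-p-r)_i}{(1-r)_i}\,u^{r-i},
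\]
provided no denominator vanishes. Two cases are one-sided:
\[
f_{p,p}(u)=\sum_{i\ge0}\frac{(p)_i}{(2p)_i\,i!}\,u^{p+i},\qquad
f_{p,0}(u)=\sum_{i\ge0}\frac{(p)_i\,(1-p)_i}{i!}\,(-u)^{-i}.
\]
For an integer $n\ge0$, we let $f_{-n,-n}$ mean the first of these sums cut off after $i=n$.
It is still a solution, because the right side of (\ref{eq:rec}) vanishes at $s=0$.

Let $a,b,c$ be generic, and put
\[
p_1=c-\half,\qquad p_2=a+b-c+\half,\qquad p_3=a-b+\half.
\]
Given $r_1+r_2+r_3=\half$, let $W$ be the sum of the terms of total degree $\half$ in
\begin{equation} \label{eq:prod}
f_{p_1,r_1}(u_1)\,f_{p_2,r_2}(u_2)\,f_{p_3,r_3}(u_3).
\end{equation}
The choice $(r_1,r_2,r_3)=(p_1,p_2,\half-a-b)$ has $p_3-r_3=2a$ and $1-p_3-r_3=2b$, so it gives
\begin{equation} \label{eq:WA}
W=u_1^{p_1}u_2^{p_2}u_3^{\frac12-a-b}\,
\FA\pars{2a;\,2b;\;p_1,\,p_2}{a+b+\half;\,2p_1,\,2p_2}{-\frac{u_1}{u_3},-\frac{u_2}{u_3}}.
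\end{equation}
For a permutation $(\alpha,\beta,\gamma)$ of $(1,2,3)$, the choice $r_\alpha=\half$,
$r_\beta=r_\gamma=0$ gives
\begin{equation} \label{eq:WB}
W=u_\alpha^{1/2}\,
\FB\pars{\half;\,p_\beta,\,p_\gamma;\,1-p_\beta,\,1-p_\gamma}{\half+p_\alpha;\;\frac32-p_\alpha}
{-\frac{u_\alpha}{u_\beta},-\frac{u_\alpha}{u_\gamma}}.
\end{equation}
Take (\ref{eq:WA}), and then (\ref{eq:WB}) with $(\alpha,\beta,\gamma)=(1,3,2)$, $(2,3,1)$, $(3,1,2)$.
Up to a constant factor, the functions (\ref{eq:s0})--(\ref{eq:s3}) are the four resulting instances of
\begin{equation} \label{eq:unif}
z^{-p_1}(1-z)^{-p_2}\;W(z,\,1-z,\,-1).
\end{equation}

\section{The differential operators}
\label{sec:ops}

First we recall the classical Liouville form of (\ref{eq:euler}) and of its symmetric square.
Write $g_k=p_k(1-p_k)$, so that $\frac14-g_3=(a-b)^2$, and set
\[
D=\frac{d}{dz},\qquad \delta=\sqrt{z(1-z)}\;D,\qquad V=\frac{g_1}{z}+\frac{g_2}{1-z}+\frac14-g_3.
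\]
Then
\begin{equation} \label{eq:delta}
\delta^2=z(1-z)D^2+(\half-z)D=\big(zD+\half\big)\big((1-z)D+\half\big)-\tfrac14.
\end{equation}
The exponents of (\ref{eq:euler}) at $0,1,\infty$ are $\{0,1-c\}$, $\{0,c-a-b\}$, $\{a,b\}$.
The substitution $\varphi=z^{p_1/2}(1-z)^{p_2/2}\,y$ turns them into
\[
\Big\{\frac{p_1}2,\frac{1-p_1}2\Big\},\qquad \Big\{\frac{p_2}2,\frac{1-p_2}2\Big\},\qquad
\Big\{\frac{a-b}2,\frac{b-a}2\Big\}.
\]
These are the exponents of $\delta^2\varphi+\frac14V\varphi=0$. This is therefore the
transformed equation, since a second order Fuchsian equation with no singular points
other than $0,1,\infty$ is determined by its exponents \cite[\S2.3]{aar}.
A product $w=\varphi\psi$ of two of its solutions satisfies
$\delta^2w=2(\delta\varphi)(\delta\psi)-\half Vw$, and hence
$\delta^3w=-V\delta w-\half(\delta V)w$. Put
\[
L=D\,\delta^2+VD+\half V'.
\]
We conclude that
\begin{equation} \label{eq:crit}
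z^{-p_1}(1-z)^{-p_2}\,w\ \mbox{ solves the symmetric square of (\ref{eq:euler})}
\quad\Longleftrightarrow\quad Lw=0.
\end{equation}

Now let $\partial_k=\partial/\partial u_k$, $\partial_{kl}=\partial_k-\partial_l$ and
$H_k=\partial_k^2+g_k/u_k^2$. Consider
\begin{equation} \label{eq:det}
\Delta=\begin{vmatrix}H_1&H_2&H_3\\ \partial_1&\partial_2&\partial_3\\ 1&1&1\end{vmatrix}
=\partial_{12}\,\partial_{23}\,\partial_{13}
+\frac{g_1}{u_1^2}\,\partial_{23}-\frac{g_2}{u_2^2}\,\partial_{13}+\frac{g_3}{u_3^2}\,\partial_{12}.
\end{equation}
Entries in different columns commute, so the determinant is unambiguous. The first term
on the right is Vandermonde's product. In the coordinates $t,z,\varepsilon$ given by
\[
(u_1,u_2,u_3)=\big(tz,\;t(1-z),\;-t-\varepsilon\big)
\]
we have $D=t\,\partial_{12}$ and $\partial_t=z\,\partial_{12}+\partial_{23}$, that is,
\[
\partial_{12}=\frac1t\,D,\qquad \partial_{23}=\partial_t-\frac zt\,D,\qquad
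\partial_{13}=\partial_t+\frac{1-z}t\,D.
\]
Thus $\Delta$ is an operator $\Delta_\varepsilon$ in $t$ and $z$ alone, with $\varepsilon$
entering only through the coefficient $g_3/(t+\varepsilon)^2$. At $\varepsilon=0$, the four terms
of (\ref{eq:det}) send $t^{1/2}w(z)$ to $-t^{-5/2}$ times
\[
\Big[D\big(zD+\half\big)\big((1-z)D+\half\big)+\frac{g_1}{z^2}\big(zD-\half\big)
+\frac{g_2}{(1-z)^2}\big((1-z)D+\half\big)-g_3D\Big]w.
\]
By (\ref{eq:delta}) the first term in the bracket is $D\delta^2+\frac14D$.
The other three add up to $(V-\frac14)D+\half V'$. Hence
\begin{equation} \label{eq:key}
\Delta_0\big(t^{1/2}\,w(z)\big)=-t^{-5/2}\,Lw.
\end{equation}

\section{Proof of Theorem \ref{th:ode}}
\label{sec:proof1}

Let $f_1,f_2,f_3$ be the factors in (\ref{eq:prod}). Equation (\ref{eq:conf}) says that
$H_kf_k=f_k'$, so
\[
\Delta(f_1f_2f_3)=\begin{vmatrix}f_1'&f_2'&f_3'\\ f_1'&f_2'&f_3'\\ f_1&f_2&f_3\end{vmatrix}=0.
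\]
The operator $\Delta$ lowers the total degree of every monomial by $3$. It therefore
annihilates each homogeneous part of the formal product, and $\Delta W=0$.

Each coefficient of $\Delta W$ involves finitely many coefficients of $W$. So the identity
$\Delta W=0$ extends by continuity from generic $a,b,c$ to all values for which
(\ref{eq:WA}) or (\ref{eq:WB}) is defined. These series converge when their two arguments are small,
so the identity holds analytically there. Like homogeneity, it passes to every branch
by analytic continuation.

Suppose that a branch is holomorphic at a point of the plane $\varepsilon=0$. Its restriction
to that plane is $t^{1/2}w(z)$, where $w(z)=W(z,1-z,-1)$. Then $Lw=0$ by (\ref{eq:key}).
In view of (\ref{eq:unif}) and (\ref{eq:crit}), this is the assertion of the theorem.

Suppose instead that the branch only has a boundary value
\[
w(z)=\lim_{\varepsilon\to0}W(z,\,1-z,\,-1-\varepsilon).
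\]
It is enough that the limit exists along one ray in the $\varepsilon$-plane, locally uniformly
on an open segment of the $z$-plane avoiding $0$ and $1$. By homogeneity,
$W\to t^{1/2}w(z)$ locally uniformly for $t>0$ and $z$ on this segment. Integrate
$\Delta_\varepsilon W=0$ by parts against a test function of $(t,z)$, and let $\varepsilon\to0$.
By (\ref{eq:key}), $w$ is a weak solution of $Lw=0$. As $L$ has no singular point on the segment,
$w$ is an ordinary solution. \qed

\medskip
The proof applies unchanged with the finite sums $f_{-n,-n}(u_2)$ and $f_{-m,-m}(u_1)$ as factors.
Hence the right side of (\ref{eq:i2}) solves the symmetric square equation with $c=a+b+n+\half$,
and the right side of (\ref{eq:i3}) solves it with $b=-a-m-n$, $c=\half-m$.

We add two remarks on the origin of the argument. On functions of the shape (\ref{eq:WA}), the
three minors $H_k\partial_l-H_l\partial_k$ are, up to monomial factors, the three partial differential
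operators of \cite{vid}. So expanding $\Delta$ along its last row explains the combination
found there. Also, (\ref{eq:conf}) is a form of Bessel's equation, and taking a homogeneous part of
(\ref{eq:prod}) is a formal analogue of the classical integrals of three Bessel functions \cite{bailey}.

\section{Proof of Theorem \ref{th:ids}}
\label{sec:proof2}

In each identity, the Taylor coefficients at $z=0$ of both sides are rational functions of the
parameters. It suffices to treat a Zariski dense set of parameters, which we choose separately
in each case. We use the solutions
\[
y_1=\hpg21{a,\,b}{c}{z},\qquad y_2=z^{1-c}\,\hpg21{1+a-c,\,1+b-c}{2-c}{z}
\]
of (\ref{eq:euler}). The symmetric square equation has the basis $y_1^2$, $y_1y_2$, $y_2^2$,
with exponents $0$, $1-c$, $2-2c$ at $z=0$. Its exponents at infinity are $2a$, $a+b$, $2b$.

\medskip
For (\ref{eq:i1}), let $c$ be non-real, so that the exponents at $0$ are distinct modulo
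$\mathbb Z$. The solution (\ref{eq:s1}) is $z^{1-c}$ times a power series with constant term $1$.
It must be $y_1y_2$, and this is (\ref{eq:i1}).

\medskip
For (\ref{eq:i2}), let $a$ be real, $b$ non-real, and $c=a+b+n+\half$. The right side $G(z)$ is a
solution holomorphic at $0$, so $G=G(0)\,y_1^2$. To find $G(0)$, fix $b$ and note that
\[
P(a)=(a+b+\half)_n\,G(0)=\sum_{j=0}^n\frac{(2a)_j\,(2b)_j\,(-n)_j}{(-2n)_j\;j!}\,(a+b+j+\half)_{n-j}
\]
is a polynomial in $a$ of degree at most $n$, with $P(0)=(b+\half)_n$.

Let $a=-k-\half$ for an integer $k$ with $0\le k<n$. The factor $(2a)_{i+j}$ then makes $G$ a polynomial in $z$.
Suppose $G\ne0$. Its degree is $2k+1$, because $2a$ is the only real exponent at infinity.
So $G$ has a zero of odd multiplicity at most $2k+1$. At that point the solution $\sqrt G$ of
(\ref{eq:euler}) has one of the exponents $\half,\frac32,\ldots,n-\half$. This is impossible,
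since the only exponents of (\ref{eq:euler}) at finite points are $0$, $1$, $n+\half$ and
the non-real number $1-c$. Hence $G=0$, and $P(-k-\half)=0$.

These $n$ zeros and the value $P(0)$ give $P(a)=(a+\half)_n(b+\half)_n/(\half)_n$. Thus
\begin{equation} \label{eq:const}
G(0)=\frac{(a+\half)_n\,(b+\half)_n}{(\half)_n\,(a+b+\half)_n}
\end{equation}
as rational functions of $a,b$, and (\ref{eq:i2}) is proved. (Formula (\ref{eq:const}) is a known
terminating form of Watson's sum.)

\medskip
For (\ref{eq:i3}), let $a$ be non-real, $b=-a-m-n$ and $c=\half-m$. The right side $R(z)$ is a
polynomial solution. At $z=0$ the functions $y_1^2$, $y_2^2$ are holomorphic and $y_1y_2$ is branched.
At infinity (\ref{eq:euler}) has series solutions $v_1\sim z^{-a}$, $v_2\sim z^{-b}$, and among
$v_1^2$, $v_1v_2$, $v_2^2$ only $v_1v_2$ has an integer exponent. Therefore
\begin{equation} \label{eq:two}
R=A\,y_1^2+B\,y_2^2=C\,v_1v_2
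\end{equation}
for some constants $A,B,C$. The value $A=R(0)$ is the sum (\ref{eq:const}) at $b=-a-m-n$. By the rule
$(x)_n=(-1)^n(1-x-n)_n$, it equals the first coefficient in (\ref{eq:i3}), and it is not zero.
The constant $C$ is the coefficient of $z^{m+n}$ in $R$, which comes from the single term $i=m$, $j=n$:
\[
C=\pm\frac{(2a)_{m+n}\,(2a+m+n+1)_{m+n}}{4^{m+n}\,(\half)_m\,(\half)_n\,(\half)_{m+n}}.
\]

Continue $y_1,y_2$ to large $z$, and let $M$ be the matrix expressing $v_1,v_2$ through them.
The two quadratic forms in (\ref{eq:two}) coincide, so their discriminants satisfy
$-4AB=C^2(\det M)^2$. Here $\det M$ is the ratio of the Wronskians
\[
v_1v_2'-v_1'v_2\sim(a-b)\,z^{m+n-1},\qquad
y_1y_2'-y_1'y_2=(m+\half)\,z^{m-\frac12}(1-z)^{n-\frac12},
\]
the second being given by Abel's formula. Letting $z\to\infty$ we get
$(\det M)^2=-(a-b)^2/(m+\half)^2$. The factor $a-b=2a+m+n$ completes the numerator of $C$ to
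$(2a)_{2m+2n+1}=2\cdot4^{m+n}(a)_{m+n+1}(a+\half)_{m+n}$. Hence
\[
AB=\left(\frac{(a-b)\,C}{2m+1}\right)^2
=\left(\frac{(a)_{m+n+1}\,(a+\half)_{m+n}}{(\half)_{m+1}\,(\half)_n\,(\half)_{m+n}}\right)^2.
\]
Since $(x)_m(x+m)_n=(x)_n(x+n)_m=(x)_{m+n}$, this is the product of the two coefficients in
(\ref{eq:i3}). So $B$ is the second coefficient, and (\ref{eq:two}) gives (\ref{eq:i3}). \qed

\end{document}
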